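# Phase boundaries of 2D spin-ice with defects: rigorous results for the sixteen-vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sixteen-vertex model of square spin-ice, with weights $a,b,c$ for the ice-rule vertices and $d,e$ for the doubly and singly charged defects. For $0<4e\le a+b+c+d$ we prove that the whole paramagnetic phase of the single-vertex Bethe–Peierls approximation is paramagnetic on the square lattice, with explicit bounds on the correlation length and the susceptibility. We then show that this bound is sharp at the ferromagnetic transition when defects are dilute: for fixed $b,c>0$ and $d\le e\to0$, order sets in at $a_c=b+c+d+2e+o(e)$. This disproves the law $a_c\simeq b+c+d+3e$ that had been inferred from simulations. Integrability is not used.

## 1 Introduction

In artificial spin-ice, magnetic islands occupy the edges of a square lattice, and their interactions favour vertices with two moments pointing in and two pointing out [1]. If this ice rule is strict, one obtains the six-vertex model. Allowing the four-in and four-out vertices gives the eight-vertex model. Both are exactly solved [2]. The cheapest defects in a real sample, however, have three arrows in and one out, or the reverse. They lead to the sixteen-vertex model, which has been solved only on special surfaces of its parameter space [3, 4].

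Foini, Levis, Tarzia and Cugliandolo [5] studied this model with Monte Carlo (MC) simulations and with the Bethe–Peierls (BP) approximation. On a tree of single vertices they found the transition between the paramagnetic (PM) and ferromagnetic (FM) phases at $a=b+c+d+2e$. Approximations of this type go back to the theory of hydrogen-bonded ferroelectrics [6]. For the square lattice with small $d=e$, the simulations of [5, 7] suggested $a\simeq b+c+d+3e$ instead. Later work compared these calculations with experiments [8] and examined related models numerically [9]. To our knowledge, no relation between the tree and the lattice has been proved for $e>0$, and the coefficient of $e$ has not been determined.

The closest rigorous result that we know concerns quantum spins. Björnberg and Ueltschi [10] proved exponential decay of correlations for Heisenberg models in a transverse field, and noted that similar results follow from the Lee–Yang theorem. Their spin chain is the Hamiltonian counterpart of the surface $a=b+c+d$, so their result does not measure how far the defects move the transition.

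In this paper we bound the transition from both sides. In Sec. 3 we prove exponential decay up to the BP boundaries of all four ordered phases. In Sec. 4 we prove FM order just beyond the BP boundary when defects are dilute. The two bounds agree to first order in $e$. Some technical estimates are given in the Appendix.

## 2 Vertex models

In this Section we fix the notation and state the results.

### 2.1 Definitions

Take an $L\times L$ torus with $L\ge4$ even. Each edge $f$ carries a spin $s_f=\pm1$, positive if its arrow points right or up. Number the left, lower, right and upper legs of a vertex $1,2,3,4$. The vertex weight $w$ is given by the following table.

| Spins at the vertex | Weight |
|---|---|
| $s_1=s_2=s_3=s_4$ | $a$ |
| $s_1=s_3\ne s_2=s_4$ | $b$ |
| $s_1=s_4\ne s_2=s_3$ | $c$ |
| $s_1=s_2\ne s_3=s_4$ | $d$ |
| $s_1s_2s_3s_4=-1$ | $e$ |

All weights are non-negative, and we write $\Sigma=a+b+c+d$. As in [5], the order parameters are $M_\pm=\frac12(|m^x_\pm|+|m^y_\pm|)$. Here $m_+^{x}$ and $m_+^{y}$ are the mean horizontal and vertical spins. Their staggered versions $m_-^{x}$ and $m_-^{y}$ detect antiferromagnetic (AF) order.

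The distance $|f-g|$ between two edges is the least number of vertices crossed in walking from one to the other.

### 2.2 The six- and eight-vertex models

For $e=0$ the phases are classified by [2]
$$\Delta_8(a,b,c,d)=\frac{a^2+b^2-c^2-d^2}{2(ab+cd)}.$$
The disordered phase is $|\Delta_8|<1$. Equivalently, each weight is smaller than the sum of the other three.

### 2.3 The sixteen-vertex model

The BP parameter of [5] and the parameter conjectured for the square lattice in [5, 7] can be written, respectively, as
$$\Delta^{sv}_{16}=\Delta_8(a+e,b+e,c+e,d+e),\qquad \Delta_{16}=\Delta_8(a,b,c,d+3e).$$
The condition $|\Delta_{16}^{sv}|<1$ says that each of $a,b,c,d$ is smaller than $2e$ plus the sum of the others. For $e>0$ it is equivalent to $E<1$, where
$$E=\max_{y\in\{a,b,c,d\}}\frac{|4y-\Sigma|}{\Sigma+4e}$$
is the spectral radius of the stability matrix of the PM solution in [5].

**Theorem 1.** *Let $0<4e\le\Sigma$ and $|\Delta^{sv}_{16}|<1$, and set*
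$$\theta=\max\left\{E,\ \sqrt{\frac{\Sigma-4e}{\Sigma+4e}}\right\}<1.$$
*Then, for every $L$, every edge $f$ and every $n\ge1$,*
$$\sum_{g:\,|f-g|\ge n}|\langle s_fs_g\rangle|\le\frac{2\theta^n}{1-\theta}.\tag{1}$$
*In particular $\langle M_\pm\rangle\le L^{-1}\sqrt{(1+\theta)/(1-\theta)}$.*

**Theorem 2.** *For all $b,c,\delta>0$ there is $e_0>0$ with the following property. If $0<e\le e_0$, $0\le d\le e$ and*
$$a\ge b+c+d+(2+\delta)e,$$
*then $\liminf_{L\to\infty}\langle M_+\rangle>0$.*

The condition $d\le e$ means that a double charge costs at least as much energy as a single one. It includes the case $d=e$ simulated in [5, 7].

## 3 The paramagnetic phase

In this Section we prove Theorem 1. If $\theta=0$ all sixteen weights are equal and the spins are independent, so we assume $\theta>0$.

### 3.1 The weak-graph expansion

We start from the known map to an eight-vertex model in a field [3, 4]. Write
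$$w=\frac14\sum_{A\subset\{1,2,3,4\}}\hat w(A)\prod_{i\in A}s_i.$$
The coefficients vanish when $|A|$ is odd. The empty set has coefficient $\omega_0=\Sigma/2+2e$, and the full set has $\omega_4=\Sigma/2-2e\ge0$. The remaining ones are
$$\begin{aligned}
\hat w(13)=\hat w(24)&=b'=\tfrac12(a+b-c-d),\\
\hat w(14)=\hat w(23)&=c'=\tfrac12(a-b+c-d),\\
\hat w(12)=\hat w(34)&=d'=\tfrac12(a-b-c+d).
\end{aligned}$$
The eight numbers $\pm b'\pm c'\pm d'$ are $\pm(2y-\Sigma/2)$ with $y\in\{a,b,c,d\}$. Hence
$$J:=|b'|+|c'|+|d'|=E\,\omega_0.$$

Choose a set $A_v$ of *occupied* legs at each vertex and sum over the spins. The partition function $Z$ becomes the sum of $\prod_v\hat w(A_v)$ over the *closed* configurations, those in which every edge has both or neither of its halves occupied. For $f\ne g$, the quantity $Z\langle s_fs_g\rangle$ is the same sum, except that $f$ and $g$ each have exactly one occupied half.

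Every closed configuration has non-negative weight. To see this, let $n_b,n_c,n_d$ count its vertices of types $b',c',d'$.

- There are as many occupied legs of types $1,2$ as of types $3,4$. So the sets $12$ and $34$ occur equally often, and $n_d$ is even.
- The number of occupied horizontal legs is even, so $n_c+n_d$ is even.
- Legs $3,4$ of the even sublattice are joined to legs $1,2$ of the odd one. An even number of all these legs is occupied, so $n_b+n_c$ is even.

All three counts are therefore even. Replacing $\hat w$ by $|\hat w|$ leaves $Z$ unchanged and gives an upper bound on $Z|\langle s_fs_g\rangle|$.

### 3.2 Splitting the vertices

We either split a vertex into two *nodes* of degree two, according to one of the three pairings of its legs, or keep it as one node of degree four. The legs of a node are all empty or all occupied.

Put $\theta'=\min\{\theta,\omega_4/J\}$, with $\theta'=\theta$ if $J=0$. Consider the pairing associated with $y\in\{b',c',d'\}$. When it has zero, one or two occupied nodes, give it the weight
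$$|y|/\theta,\qquad |y|,\qquad |y|\,\theta',$$
respectively. Give an unsplit vertex the weight $\omega_0-J/\theta$ if it is empty, and $\omega_4-J\theta'$ if it is occupied.

These weights are non-negative because $\theta\ge E$, and summing over the splittings returns $|\hat w|$. Since $\theta^2\ge\omega_4/\omega_0$, we also have
$$\omega_4-J\theta'=\max\{0,\ \omega_4-J\theta\}\le\theta^2(\omega_0-J/\theta).$$
Thus **occupying any one node multiplies the weight by at most $\theta$**.

### 3.3 Correlations

Fix the splitting of every vertex. The nodes and the lattice edges then form a graph in which all degrees are even, so every set of nodes has an even number of boundary edges.

Fix an end $o$ of $f$. Let $U_g$ be the connected component of $o$ after $f$ and $g$ are deleted. Call $g$ *admissible* if the boundary of $U_g$ is exactly $\{f,g\}$.

Consider a term of $Z\langle s_fs_g\rangle$ in which $o$ is the occupied end of $f$. All of $U_g$ is occupied and the other end of $f$ is empty. The boundary of $U_g$ therefore contains $f$, and by parity $g$ is admissible. Emptying $U_g$ maps these terms injectively to closed configurations with the same splitting. Their total weight is thus at most $\theta^{|U_g|}$ times the total closed weight of that splitting. Moreover $|U_g|\ge|f-g|$, because $U_g$ is connected and touches both edges.

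Different admissible edges give different sizes $|U_g|$. Indeed, by parity $f$ is not a bridge, so some simple path avoiding $f$ joins $o$ to the other end of $f$. For each admissible $g$, this path leaves $U_g$ through $g$ and never returns. If $g$ precedes $g'$ on the path, then $U_g\subsetneq U_{g'}$.

The sum of $\theta^{|U_g|}$ over admissible $g$ with $|f-g|\ge n$ is consequently at most $\theta^n/(1-\theta)$. Summing over the two choices of $o$ and over the splittings gives (1). The case $n=1$ gives
$$\langle(m_\pm^{x,y})^2\rangle\le L^{-2}\,\frac{1+\theta}{1-\theta},$$
and the bound on $\langle M_\pm\rangle$ follows. ∎

### 3.4 Discussion

In the window $b+c+d\le a<b+c+d+2e$ one has $b',c',d'\ge0$ and $J\ge\Sigma/2\ge\sqrt{\omega_0\omega_4}$, so that $\theta=E$. The right-hand side of (1) is then exactly the value on the tree. In particular, the BP susceptibility $(1+E)/(1-E)$ is an upper bound for $\sum_g\langle s_fs_g\rangle$.

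The square lattice entered only through the signs in Sec. 3.1. When $b',c',d'\ge0$, the bound (1) holds on any finite graph of coordination four, including the diamond lattice of pyrochlore spin-ice.

The argument is an analogue of Fisher's bound for the Ising model [11]. Resolving vertices into pairings is a standard device [12], and changing the occupation along an arc of a loop is the mechanism of [10]. The weights of Sec. 3.2 are what allow these ideas to reach the BP boundary.

## 4 The PM-FM transition

In this Section we prove Theorem 2. The letters $C$ and $\kappa$ denote positive constants that depend only on $b,c,\delta$ and may change from line to line. We always take $e$ small enough.

### 4.1 The method

Near $a=b+c$, $d=e=0$, spins are transported along directed strands that perform random walks. A strand is cut, or fused to another one, about once in $1/e$ steps. During that time it meets any given partner only about $e^{-1/2}$ times. The network of fusions should therefore be locally a tree, as in spread-out percolation [13].

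The difficulty is that the law of the strands is biased by the spins, and we have no correlation inequality to control this bias. We bound it by resampling. We then join local clusters by the sprinkling method of [14], and finish with a Peierls argument.

### 4.2 A random-cluster representation

Rescale all weights so that $b+c-2e=1$, and put
$$\gamma=\frac{b-d}{b+c-2d},\qquad \mu=a-b-c+d.$$
As $e\to0$, $\gamma$ stays away from $0$ and $1$.

Give each vertex a *route*, made of two *passages*. The straight route has passages $13$ and $24$, and weight $\gamma$. The turning route has passages $14$ and $23$, and weight $1-\gamma$. Give each vertex also one of five *states*:

| State | plain | first passage cut | second passage cut | both cut | fused |
|---|---|---|---|---|---|
| Weight | $1$ | $e-d$ | $e-d$ | $d$ | $\mu$ |

An uncut passage forces its two spins to agree, and a fused vertex forces all four to agree. Summing over routes and states returns $w$:

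- an odd vertex receives $(e-d)+d=e$;
- a $d$ vertex receives $d$;
- a $b$ vertex receives $\gamma(1+2e-2d)+d=b$, and likewise a $c$ vertex receives $c$;
- an $a$ vertex receives $1+2e-d+\mu=a$.

The constraints divide the edges into $k$ clusters. Let $\mathbb P$ be the product measure on routes and states with the above weights. As in the Fortuin–Kasteleyn representation [15], summing over the spins gives a measure $\phi\propto2^k\,\mathbb P$, with
$$\langle s_fs_g\rangle=\phi(f\text{ and }g\text{ are in the same cluster}).\tag{2}$$

Set $q=2(e+d)$ and $p=(1+\delta/16)\,q/2$. Define a *first layer* of independent states, with probability $2(e-d)$ for each single cut, $4d$ for the double cut and $p$ for fusion. A given passage is then cut with probability $q$. A *second layer* fuses each remaining plain vertex independently with probability $\delta q/32$.

**Lemma 1.** *The two layers can be coupled with $\phi$ so that they are independent of the routes, and every connection they produce is present under $\phi$.*

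*Proof.* Condition on all routes and on the states of all other vertices. A cut raises $k$ by at most one, and a fusion lowers it by at most one. The three cut states therefore have probabilities at most $2(e-d)$, $2(e-d)$ and $4d$, which sum to $4e$. Fusion has probability at least $(1-4e)\mu/(2+\mu)$. Since $\mu\ge q+\delta e\ge(1+\delta/4)q$, this exceeds $p+\delta q/32$. Now sample the states one at a time, using one uniform variable per vertex. ∎

This is the only place where $a$ enters, so all estimates below are uniform in $a$.

### 4.3 The strands

Fix $\tau\in(0,1/20)$ so small that, with $\lambda=\exp(-\tau)$,
$$\Big(1+\frac\delta{16}\Big)\,\frac\tau2\,\frac{\lambda(1+\lambda)}{1-\lambda}>1.\tag{3}$$
This is possible because the left-hand side tends to $1+\delta/16$ as $\tau\to0$. Let $\ell$ be the largest even integer with $q\ell^{100}\le\tau$, and set
$$T=\ell^{100},\quad h=\ell^{48},\quad W=\ell^{51},\quad V=\ell^{54},\quad S=\ell^7,\quad R=\lceil\ln^2\ell\rceil.$$
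As $e\to0$ we have $\ell\to\infty$ and $qT\to\tau$. A probability is *negligible* if it decays faster than every power of $\ell$. We freely take unions of polynomially many negligible events.

We work in a planar part of the torus. The vertex $(m,n)$ has *time* $t=m+n$ and *position* $x=m-n$. The routes join the edges into *strands*, whose position changes by $\pm1$ at each time step.

The $j$th *slab* consists of the times $jT\le t<(j+1)T$. A *piece* is the part of a strand in one slab, and its *successor* is the next piece of the same strand. A piece is *fast* if two of its positions differ by more than $4V$, and *slow* otherwise.

The box $B_r=B_r(x_0,j)$ is the part of slab $j$ with $x_0-r\le x<x_0+r$. Exactly $2r$ pieces are in it at each time. A *window* is a set of consecutive positions at one time.

Tile the $(x,t)$ plane by closed squares $\Lambda$ of side $T^2$, with corners in $T^2\mathbb Z^2$. Let $\Lambda'$ and $\Lambda''$ be the concentric squares of sides $2T^2$ and $3T^2$. Let $\alpha>0$ be a constant depending only on $\delta$, which we choose in Sec. 4.5. The routes are *regular for $\Lambda$* if the following hold whenever $(x_0,jT)\in\Lambda'$.

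**(R1)** For every even $r\in[W,T]$, at most $\ell T/r$ pieces visit both $B_r$ and the complement of $B_{2r}$.

**(R2)** Two pieces contained in $B_{5V}$ share at most $\ell^{78}$ vertices.

**(R3)** Colour the pieces of the slab red, blue or white, in any way. Suppose that at every time of the slab some window of $2h$ positions in $B_{2W}$ contains at least $\alpha h$ red and $\alpha h$ blue pieces. Then red meets blue at no fewer than $\kappa_0hT$ vertices of $B_{4W}$.

**Lemma 2.** *There is $\kappa_0>0$ such that, under $\phi$ conditioned on any configuration outside $\Lambda''$, the routes are regular for $\Lambda$ up to a uniformly negligible probability.*

The proof is in the Appendix. By (R1), at most $\ell^{47}$ fast pieces visit a box $B_V$. By (R2), two slow pieces meet at most $\ell^{78}$ times.

In the next two subsections we fix regular routes and use only the randomness of the two layers.

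### 4.4 Local growth

Consider the first layer. A piece is *open* if none of its passages is cut. Two pieces are *linked* if they are consecutive on a strand or share a fused vertex. Linked open pieces belong to the same cluster.

The *ball* of an open piece consists of the pieces reached from it in at most $R$ links, using open pieces only. An open piece is *anchored* if its ball has at least $S$ pieces, or contains a piece that is fast or linked to a fast piece. We will see that anchored pieces are numerous but lie in few clusters.

**Lemma 3.** *There is $\zeta>0$, depending only on $\delta$, with the following property. Take a window of $h$ positions within distance $T$ of $\Lambda$. Up to a negligible probability, at least $\zeta h$ of its $h$ pieces are anchored and have an anchored successor.*

*Proof.* **The ideal search.** Fix an integer $K$. Given a piece, called an *individual*, examine its states. Continue along its strand in both directions for as long as the pieces found are open, and for at most $K$ steps each way. The *children* of the individual are the pieces met at new fused vertices of these open pieces. Keep at most $K$ children.

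If every examined piece had $T$ fresh independent states, this would be a Galton–Watson process. As $e\to0$, a piece is open with probability $\lambda$, and its number of fused vertices becomes Poisson with mean $(1+\delta/16)\tau/2$. For $K=\infty$ the mean number of open pieces found is $\lambda(1+\lambda)/(1-\lambda)$. By (3), we can fix $K$ so that the limiting mean offspring exceeds one.

For small $e$ the process then dominates a fixed supercritical process with bounded offspring, which grows exponentially when it survives. Hence, with probability at least some $5\zeta>0$, the root and its successor are open and a breadth-first search finds $S$ open individuals within $C\ln\ell$ generations. We end the search when either of these limits is reached. It examines at most $CS$ pieces, all within $R-1$ links of the root.

**The actual searches.** Run $\ell$ searches in succession, from independent uniform roots in the window. Each search first examines its root and the successor, and fails unless both are open. After that, it succeeds as soon as it has found $S$ open individuals, or an open piece linked to a fast one. On success, both the root and its successor are anchored.

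To control overlaps, we keep a set $\mathcal U$ of reserved pieces, common to all the searches. The *neighbourhood* of a piece consists of the $2K+1$ pieces within $K$ steps on its strand. Reserve the neighbourhood of each root. Whenever a non-plain vertex is revealed and the other piece through it is slow, reserve the neighbourhood of that piece too. Abort the current search if

- a newly reserved neighbourhood overlaps the previous $\mathcal U$;
- $R$ non-plain vertices are found on one piece; or
- the root or its successor is fast.

Only slow pieces are ever examined, and $|\mathcal U|\le C\ell SR$ throughout.

When a piece comes up for examination, at most $|\mathcal U|\ell^{78}$ of its states have been revealed, by (R2). They are all plain, apart from the fusion by which the piece may have been reached, since otherwise the search would have been aborted. Also by (R2), at most $C|\mathcal U|\ell^{78}$ of its vertices can cause an overlap. Each fresh state is non-plain with probability at most $C/T$.

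Whatever happened in the earlier searches, the current one can thus be coupled to the ideal search, until it ends, with error probability at most
$$\frac{CS|\mathcal U|\ell^{78}}{T}+\frac{CS\,C^R}{R!}+\frac{C(|\mathcal U|+\ell^{47})}{h}=O(R\ell^{-7})+O(\ell^{-1}).$$
The second term accounts for pieces with $R$ non-plain vertices, and the third for a bad choice of root. Each search therefore succeeds with conditional probability at least $4\zeta$. At least $2\zeta\ell$ searches succeed, except with probability $\exp(-\kappa\ell)$.

Now condition on a first layer for which the conclusion of the lemma fails. By Markov's inequality, the probability that $2\zeta\ell$ of the roots have the stated property is at most $1/2$. Such first layers therefore have probability at most $2\exp(-\kappa\ell)$. ∎

### 4.5 Joining the clusters

Lemma 3 did not use (R3), so we may now set $\alpha=\zeta/40$. A *block* of $\Lambda$ is a pair $(x_0,j)$ with $x_0\in W\mathbb Z$ and $(x_0,jT)\in\Lambda$. For each block, let $\mathcal A$ be the set of anchored pieces contained in $B_{2W}$.

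**Lemma 4.** *Up to a negligible probability, the following holds once the second layer is added. Every block of $\Lambda$ has $|\mathcal A|\ge\zeta W$. Moreover, one connected set of open pieces in $\Lambda'$ misses fewer than $\zeta W/10$ pieces of each $\mathcal A$.*

*Proof.* Components are taken in the graph of open pieces contained in $\Lambda'$. We may assume that the conclusion of Lemma 3 holds in every window. We may also assume that no piece in $\Lambda'$ has more than $R$ fused vertices in the first layer. Applying Lemma 3 and (R1) to $B_W$ gives $|\mathcal A|\ge2\zeta W-\ell^{50}\ge\zeta W$.

**Few components.** Fix a block. A chain of at most $R+1$ linked slow pieces that starts in $B_{2W}$ stays within $R$ slabs and $CRV$ positions of it. This region, enlarged by one slab, is covered by $CR^2$ boxes $B_V$. It contains at most $CR^2V$ pieces and is visited by at most $CR^2\ell^{47}$ fast pieces.

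Take an anchored piece that visits $B_{2W}$. Either its component has $S$ pieces in this region, or its component contains one of these fast pieces or a piece linked to one. Since $V/S=\ell^{47}$, and each fast piece has at most $R+2$ links, there are at most
$$CR^3\ell^{47}\tag{4}$$
such components in the first layer.

**No balanced division survives.** Colour each of these components red or blue. Give their colours to the anchored pieces that visit $B_{2W}$, and leave all other pieces white. Call the colouring *balanced* if each colour has at least $\zeta W/10$ pieces of $\mathcal A$.

At any time, divide $B_{2W}$ into $4W/h$ windows of $h$ positions. Call a window *rich* in a colour if it has at least $\alpha h$ pieces of that colour. By Lemma 3, every window is rich in red or in blue. For a balanced colouring, some window is rich in red and some window is rich in blue. Hence two equal or adjacent windows are rich in different colours, and (R3) applies.

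The $\kappa_0hT$ vertices supplied by (R3) lie on open pieces of different components, so they are plain. The second layer fuses none of them with probability at most
$$\exp(-\kappa qhT)\le\exp(-\kappa\ell^{48}).$$
By (4) there are at most $2^{CR^3\ell^{47}}$ colourings. So, up to a negligible probability, the second layer joins red to blue in every balanced colouring.

Consequently the final components cannot be divided into two groups that each hold at least $\zeta W/10$ pieces of $\mathcal A$. Some component holds at least $\zeta W/10$ of these pieces, since otherwise such a division could be built greedily. This *dominant* component then misses fewer than $\zeta W/10$ of them.

**Adjacent blocks.** Consider the blocks $(x_0,j)$ and $(x_0+W,j)$. At a given time, the positions $[x_0,x_0+W)$ carry at least $\zeta W$ anchored pieces. By (R1), all but $2\ell^{50}$ of them belong to both sets $\mathcal A$. One of them therefore lies in both dominant components.

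For the blocks $(x_0,j)$ and $(x_0,j+1)$, use the positions $[x_0-W/2,x_0+W/2)$ at the last time of slab $j$. They carry at least $\zeta W$ anchored pieces with anchored successors. With at most $2\ell^{50}+\zeta W/5$ exceptions, the piece lies in the first dominant component and its successor lies in the second. Hence all the dominant components coincide. ∎

### 4.6 Long-range order

Call $\Lambda$ *good* if its routes are regular and the conclusion of Lemma 4 holds. Two good squares with a common side share a block, so their connected sets lie in the same cluster.

Regularity depends only on the routes in $\Lambda''$. Given the routes, the event of Lemma 4 depends only on the two layers in $\Lambda''$. By Lemmas 1, 2 and 4, any $n$ squares with disjoint sets $\Lambda''$ are all bad with probability at most $\varepsilon^n$, where $\varepsilon\to0$ as $e\to0$. For $n$ arbitrary squares the bound is $\varepsilon^{n/16}$.

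For large $L$ the torus contains a planar $N\times N$ array of squares with $N\ge\kappa L/T^2$. Take two squares in its central third. If no path of good squares joins them, then some set of bad squares, connected through sides or corners, separates them or contains one of them. If this set has $n$ squares, it comes within $Cn$ squares of one of the two. The probability of this is at most
$$\sum_{n\ge1}Cn^2C^n\varepsilon^{n/16}\le\frac12.$$

Each good square contributes an edge of its own to the cluster of its connected set. By (2), it follows that $\langle(\sum_fs_f)^2\rangle\ge\kappa N^4$. Since $1\ge M_+\ge|\sum_fs_f|/(2L^2)$, we obtain $\langle M_+\rangle\ge\kappa T^{-8}$ for all large $L$. This proves Theorem 2. ∎

### 4.7 Phase diagram and discussion

Fix $b,c>0$, take $d\le e$, and consider $a\ge\max\{b,c\}$. Let $a_c^-$ be the infimum of the values of $a$ at which exponential decay of $\langle s_fs_g\rangle$, uniform in $L$, fails. Let $a_c^+$ be the supremum of the values at which $\liminf_L\langle M_+\rangle=0$. Theorems 1 and 2 give
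$$b+c+d+2e\ \le\ a_c^-\ \le\ a_c^+\ \le\ b+c+d+2e+o(e)\qquad(e\to0),\tag{5}$$
uniformly in $d\in[0,e]$.

In particular, for small $d=e$ the point $a=b+c+d+\frac52e$ is ferromagnetic, although it has $|\Delta_{16}|<1$. The conjectured parameter thus fails already at first order in $e$, while $\Delta_{16}^{sv}$ is exact to that order.

There is no conflict with the data of [5]. For $b=0.5$, $c=1$ and $d=e=0.1$, the MC estimate $a_c=1.93$ respects the lower bound $1.8$, and Theorem 2 makes no claim at such a large $e$. For $d=e=10^{-5}$, the reported value $a_c=1.5$ does not resolve the shift.

## 5 Summary and conclusions

We have shown that, for $0<4e\le\Sigma$, the square lattice has exponentially decaying spin correlations wherever the PM solution on the tree of single vertices is stable. This gives a rigorous bound on each of the four transition surfaces. At the FM transition dominated by $a$ vertices, the bound is attained to first order in the defect weights, eq. (5). The reason is that the strands carrying the polarization exchange partners many times between two defects.

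Several questions remain open. We have not shown that $a_c^-=a_c^+$, nor determined the critical exponents. The threshold $e_0$ produced by the proof is far below experimental values, and the size of the $o(e)$ term is not known. At the AF transitions we have only the bound of Theorem 1. The strands relevant to the $c$-dominated AF phase form short closed loops, so we do not expect the BP coefficient to be exact there.

## Appendix: Regularity of the routes

In this Appendix we prove Lemma 2. We write $\phi'$ for $\phi$ conditioned on the configuration outside $\Lambda''$.

### A.1 Resampling a box

Let $N_r$ be the number of pieces that visit $B_r$, and label pieces by their first edges. The set of pieces visiting $B_r$ is determined by the routes outside $B_r$, and so are the trajectories of all the other pieces.

For $W\le r\le2T$ and any event $\mathcal E\subset\{N_r\le5r\}$ that depends only on the routes, we claim that
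$$\phi'(\mathcal E)\le2^{7r}\,\sup\ \mathbb P(\mathcal E\mid\text{routes outside }B_r)+\exp(-\kappa r).\tag{A.1}$$

Let $k_B$ count the clusters that contain a leg of a vertex of $B_r$. The difference $k-k_B$ depends only on the outside. Given the outside, the density of $\phi'$ with respect to $\mathbb P$ is therefore $2^{k_B}/\mathbb E[2^{k_B}]\le2^{k_B}$.

Now $k_B$ is at most $N_r$ plus the number of cut passages on these $N_r$ pieces. Fix routes with $N_r\le5r$. By the proof of Lemma 1, the number of vertices with a cut on these pieces is dominated by a binomial variable of mean $5rT\cdot4e\le r/2$. It exceeds $r$ with probability at most $\exp(-\kappa r)$, and otherwise $k_B\le7r$. This proves (A.1).

### A.2 Displacements

Let $X_t$ be the position of a strand, and let $u_t=X_t-X_{t-1}$. Then $u_{t+1}=\xi u_t$, where $\xi=1$ for a straight route and $\xi=-1$ for a turning one. Put $\rho=2\gamma-1$. Under $\mathbb P$,
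$$Y_t=X_t+\frac{\rho}{1-\rho}\,u_t$$
is a martingale with bounded increments $u_t(\xi-\rho)/(1-\rho)$.

If (R1) holds at scale $r$, then $N_r\le4r+\ell T/r\le5r$. For $r>T$ the bound $N_r\le2(r+T)\le5r$ is automatic. So at the largest scale $r$ where (R1) fails, we have $N_{2r}\le10r$. Condition on the routes outside $B_{2r}$.

A piece counted in (R1) visits one of the positions $x_0\pm3r/2$. After its first such visit it moves a distance $r/2$, and until it has done so it uses only routes in $B_{2r}$.

Choose $n=\lceil\ell T/r\rceil$ pieces and the directions of these moves. There are at most $3^{10r}$ choices. Add up the signed increments of $Y$ during the moves, revealing the routes in time order. This gives a martingale with at most $nT$ bounded increments, which must reach $n(r/2-C)$. By Azuma's inequality, this has probability at most
$$\exp(-\kappa nr^2/T)\le\exp(-\kappa\ell r).$$
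This outweighs both $3^{10r}$ and the factor $2^{14r}$ from (A.1). Hence (R1) fails with negligible probability. We may assume from now on that $N_r\le5r$ at the scales used.

### A.3 Meetings

For two strands, put $D_t=Y_t-Y'_t$. Under $\mathbb P$, the process $\sqrt{1+D_t^2}$ is a submartingale with bounded increments. At a meeting, $|D_t|\le C$ and the next increment of $D$ has variance at least $\kappa$, so the drift is at least $\kappa$.

At the $n$th meeting the martingale part of this process is therefore at most $C-\kappa n$. By Azuma's inequality, $n=\ell^{78}$ meetings within one slab have probability at most $\exp(-\kappa\ell^{56})$.

The event that two given pieces stay in $B_{5V}$ and meet this often depends only on the routes in $B_{5V}$. There are at most $(25V)^2$ pairs, and the factor in (A.1) is $2^{35V}$ with $V=\ell^{54}$. Hence (R2) fails with negligible probability.

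### A.4 Mixing of colours

This estimate is a discrete-time form of the Feynman–Kac and moving-particle bounds for exclusion processes [16]. To handle the parallel updates we adapt the proof of the detectability lemma given in [17].

Condition on the routes outside $B_{4W}$, and fix a colouring. Pieces that do not visit this box may be taken white, so there are at most $3^{20W}$ colourings to consider.

Label the edges entering a given time by sites of $\mathbb Z+\frac12$. A vertex at position $x$ exchanges the colours at $x\pm\frac12$ if its route is straight, and leaves them in place otherwise. Consider functions $\psi$ of the colour configuration, with the Euclidean norm. Let $\Pi_x$ be this exchange, and let $P_x$ be the projection onto configurations in which one of the two sites is red and the other blue. Define
$$G_x=(1-\gamma+\gamma\Pi_x)\exp(-h^{-2}P_x),\qquad |\psi|_x^2=\|(1-\Pi_x)\psi\|^2+h^{-2}\|P_x\psi\|^2.$$
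Diagonalizing the commuting operators $\Pi_x$ and $P_x$ gives
$$\|\psi\|^2-\|G_x\psi\|^2\ge\kappa|\psi|_x^2,\qquad\|(1-G_x)\psi\|\le C|\psi|_x.\tag{A.2}$$
Also $|\psi|_x\le3\|\psi\|$, and $|G_y\psi|_x\le|\psi|_x$ unless $|x-y|=1$.

Two time steps apply one operator $G_x$ at each position of the box, and fixed exchanges outside it. Apply these one at a time. Let $\psi$ be the initial vector, $\psi_x$ the vector just before $G_x$, and $\psi'$ the final vector. Telescoping the first bound in (A.2) gives
$$\kappa\sum_x|\psi_x|_x^2\le\|\psi\|^2-\|\psi'\|^2.$$
For a position $x$ of $B_{2W}$, only the two neighbouring operators can increase $|\cdot|_x$. The second bound in (A.2) then gives
$$|\psi'|_x\le|\psi_x|_x+C|\psi_{x-1}|_{x-1}+C|\psi_{x+1}|_{x+1}.$$
Summing over the positions of $B_{2W}$, we get
$$\sum_x|\psi'|_x^2\le C\big(\|\psi\|^2-\|\psi'\|^2\big).\tag{A.3}$$

For sites $y<z<y+2h$, let $P_{yz}$ project onto configurations with one of $y,z$ red and the other blue. It is conjugate to $P_{y+1/2}$ by the exchanges that carry $z$ to $y+1$. Hence
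$$\|P_{yz}\psi'\|\le\|P_{y+1/2}\psi'\|+\sum_{y<x<z}\|(1-\Pi_x)\psi'\|.$$

Let $Q$ project onto configurations that have a window as in (R3). Summing over the pairs of sites of $B_{2W}$ with $y<z<y+2h$, we have $\sum P_{yz}\ge\alpha^2h^2Q$. Squaring the last display and using the Cauchy–Schwarz inequality, we obtain
$$\alpha^2h^2\|Q\psi'\|^2\le Ch^3\sum_x|\psi'|_x^2.$$
Together with (A.3) and $\|Q\psi'\|\le\|\psi'\|$, this yields
$$\|Q\psi'\|^2\le(1+\kappa/h)^{-1}\|\psi\|^2.$$

Start from the indicator of the initial colouring and iterate this bound $T/2-1$ times. The resulting vector is non-negative. It is supported on at most $3^{20W}$ configurations, because the pieces that avoid the box have fixed trajectories. The sum of its entries is therefore at most $3^{10W}$ times its norm.

Let $\mathcal M$ be the number of red–blue meetings in $B_{4W}$. We have shown that, for some $\kappa_1>0$,
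$$\mathbb E\big[\exp(-h^{-2}\mathcal M)\,;\ \text{the hypothesis of (R3) holds}\big]\le3^{10W}\exp(-\kappa_1T/h).$$
Take $\kappa_0=\kappa_1/2$. By Markov's inequality and a union over the colourings, (R3) fails with conditional $\mathbb P$-probability at most $3^{30W}\exp(-\kappa_0\ell^{52})$. Since $W=\ell^{51}$, the bound (A.1) makes this failure negligible under $\phi'$ as well. This proves Lemma 2. ∎
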